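\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sub}[1]{\mathrm{subtour}(#1)}
\newcommand{\sm}{\smallsetminus}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Cut dominants and unavoidable minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k^*(G)$ be the largest right-hand side of a facet of the cut dominant of a graph $G$, in minimum integer form. Conforti, Fiorini and Pashkovich proved that the forbidden minors for $k^*\leqslant 2$ are the prism and the pyramid. We treat arbitrary right-hand sides. A subdivision of a $3$-connected graph has large $k^*$ if and only if it has a large minor in one of six explicit families. For any graph without these minors, $k^*$ is at most exponential in the depth of the Tutte decomposition. We deduce that an arbitrary connected graph has a subdivision with large $k^*$ if and only if it has a large minor in one of four families.
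\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and undirected. For a graph $G=(V,E)$ and disjoint sets $S,T\subseteq V$, we write $\delta(S:T)$ for the set of edges between $S$ and $T$. We put $\overline S:=V\sm S$ and $\delta(S):=\delta(S:\overline S)$. For $F\subseteq E$, the characteristic vector of $F$ is $\chi^F$, and $x(F):=\sum_{e\in F}x(e)$.

\subsection{Cut dominant}

Let $G$ be connected, with at least two nodes. Its \emph{cut dominant} is
$$
\mathrm{conv}\{\chi^{\delta(S)}\mid \varnothing\ne S\subsetneq V\}+\R^E_+ .
$$
Scale each facet-defining inequality so that its coefficients are relatively prime integers, and let $k^*(G)$ be the largest right-hand side obtained. Conforti, Fiorini and Pashkovich~\cite{CFP} showed that $k^*$ is unaffected by loops and parallel edges, and that it does not increase when passing to a minor. Their main result is the following.

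\begin{thm}[\cite{CFP}]\label{thm:CFP}
A connected graph $G$ has $k^*(G)\leqslant 2$ if and only if it has no prism or pyramid minor. Here the pyramid is $K_4$ with the three edges at one node subdivided.
\end{thm}

To our knowledge, the forbidden minors for $k^*\leqslant k$ are not known for any $k\geqslant4$. We look for minors that account for all large values of $k^*$ at once. Three \emph{beads}, each with roots $u,w,o$, serve as building blocks:
\begin{itemize}
\item $B_1$ is the cycle $u\,s\,z\,w\,y\,u$ together with the edge $zo$;
\item $B_2$ is the cycle $u\,z\,z'\,w\,u$ together with the edges $zo$ and $z'o$;
\item $B_3$ is the cycle $u\,s\,z\,s'\,w\,u$ together with the edge $zo$.
\end{itemize}
A \emph{string} of beads is formed by identifying the node $w$ of each bead with the node $u$ of the next, and identifying all the nodes $o$. Our six families are as follows.
\begin{itemize}
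\item $D_n$ is a path on $n$ nodes plus two nodes adjacent to all of them.
\item $\Pi_n$ consists of two cycles $p_1\cdots p_np_1$, $q_1\cdots q_nq_1$ and the edges $p_iq_i$.
\item $L_n$ consists of two paths $p_1\cdots p_n$, $q_1\cdots q_n$, a path of length two from $p_i$ to $q_i$ for every $i$, and the edge $p_1p_n$.
\item $F_n$ is a string of $n$ copies of $B_1$.
\item $R_n$ and $R'_n$ are strings of $n$ copies of $B_2$ and of $B_3$ respectively, with an extra edge from the first $u$ to the last $w$.
\end{itemize}

Every $2$-connected graph decomposes by $2$-sums into a tree of cycles, bonds and simple $3$-connected graphs~\cite{Tutte}. The \emph{depth} $d(G)$ is the largest number of $3$-connected graphs on a path of such a tree, over all blocks of $G$. Subdivisions of $3$-connected graphs, such as the prism and the pyramid, have depth $1$.

\begin{thm}[Main Theorem]\label{thm:main}
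There is a function $M$ such that the following holds for all $n\geqslant 6$ and all connected graphs $G$.
\begin{enumerate}[(i)]
\item If one of $D_n,\Pi_n,L_n,F_n,R_n,R'_n$ is a minor of $G$, then $k^*(G)\geqslant n-3$.
\item Otherwise, $k^*(G)\leqslant 2M(n)^{d(G)}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
Let $\mathcal C$ be a class of connected graphs of bounded depth, for instance a class of $3$-connected graphs. Then $k^*$ is bounded on $\mathcal C$ if and only if, for some $n$, no graph in $\mathcal C$ has one of $D_n,\Pi_n,L_n,F_n,R_n,R'_n$ as a minor.
\end{cor}

If graphs are considered up to subdivision, no hypothesis on the depth is needed. Let $L^-_n$ be $L_n$ with each $p_i$--$q_i$ path replaced by an edge. Let $F^-_n$ be a string of $n$ copies of the triangle $uzw$ with the edge $zo$. Let $X_n$ have nodes $v_i,t_i$ for $0\leqslant i\leqslant n$, and all four edges between consecutive pairs.

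\begin{thm}\label{thm:subdiv}
Let $\mathcal C$ be any class of connected graphs. Then $k^*$ is bounded on the subdivisions of the graphs in $\mathcal C$ if and only if, for some $n$, no graph in $\mathcal C$ has one of $D_n,L^-_n,F^-_n,X_n$ as a minor.
\end{thm}

\subsection{Subtour elimination polyhedron}

We work with the blocker of the cut dominant,
$$
\sub G:=\{x\in\R^E_+\mid x(\delta(S))\geqslant 2\text{ for all }\varnothing\ne S\subsetneq V\}.
$$
Its vertices are the coefficient vectors of the facets of the cut dominant with positive right-hand side, scaled to right-hand side $2$; see~\cite{CFP}. Hence $k^*(G)\leqslant 2M$ if all vertices lie in $\frac1M\Z^E$. Conversely, a vertex with a coordinate of denominator $q$ gives $k^*(G)\geqslant q$, and a coordinate equal to $1/q$ gives $k^*(G)\geqslant 2q$. Our results therefore also describe when this relaxation of the graphical traveling salesman problem has bounded denominators.

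\subsection{Other related work}

Theorem~\ref{thm:CFP} is closely related to the characterization of TSP-perfect graphs by Fonlupt and Naddef~\cite{FN}. The case $d(G)=0$ of Theorem~\ref{thm:main}(ii) is due to Cornu\'ejols, Fonlupt and Naddef~\cite{CFN}. Muller~\cite{Muller} studies the forbidden minors for $k^*\leqslant4$ and bounds $k^*$ in terms of the vertex cover number. By Theorem~\ref{thm:subdiv}, bounding the length of cycles already suffices. Conforti and Kaibel~\cite{CK} bound the right-hand sides for Steiner cut dominants in terms of the number of terminals.

Subtour vertices with large denominators go back to Boyd and Pulleyblank~\cite{BP}, and some of our examples may be variants of known ones. The example on $X_n$ is taken from~\cite{CFP}, and the one on $F_n$ uses the same halving step. Our use of linked separations and Ramsey's theorem follows Oporowski, Oxley and Thomas~\cite{OOT}. The strips of Section~\ref{sec:two} are essentially those of Ding~\cite{Ding}.

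\subsection{Outline}

In Section~\ref{sec:general} we measure the complexity of the linear relations that a subgraph imposes on its boundary. We show that large complexity yields a long chain of separations, which splits into \emph{strands}. In Section~\ref{sec:strands} we see that only two kinds of strands avoid the six families, and that neither can build up complexity. This proves Theorem~\ref{thm:main}(ii). Part (i) is proved in Section~\ref{sec:lower}, and Theorem~\ref{thm:subdiv} in Section~\ref{sec:subdiv}. Section~\ref{sec:concl} states what remains open.

\section{General properties}\label{sec:general}

\subsection{Properties of pieces}

In Sections~\ref{sec:general} and~\ref{sec:strands}, some edges of $G$ may be \emph{marked}. In all statements about minors, marked edges count as subdivided once. We fix weights $x\in\sub G$ and an additive group $\Gamma\subseteq\R$ containing $1$ and the weights of the marked edges. We write $\Gamma/M:=\{a\mid Ma\in\Gamma\}$. None of our bounds depends on $G$, $x$ or $\Gamma$.

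A set $S$ and its cut are \emph{tight} if $x(\delta(S))=2$. An edge is \emph{fixed} if it is marked or has weight $0$, and \emph{free} otherwise. A free edge of weight more than $1$ is \emph{heavy}. A \emph{variation} is any real vector $x'$ that agrees with $x$ on the fixed edges. An edge $f$ is \emph{determined} if $x'(f)=x(f)$ for every variation that gives weight $2$ to all tight cuts. We use the standard identities
\begin{align}
\chi^{\delta(S)}+\chi^{\delta(T)}&=\chi^{\delta(S\cap T)}+\chi^{\delta(S\cup T)}+2\chi^{\delta(S\sm T:T\sm S)}\label{eq:sub}\\
&=\chi^{\delta(S\sm T)}+\chi^{\delta(T\sm S)}+2\chi^{\delta(S\cap T:\overline{S\cup T})}.\label{eq:posi}
\end{align}
By \eqref{eq:posi}, a heavy edge lies in at most one tight cut. Also, tight sets induce connected subgraphs.

A \emph{piece} is a subgraph $K$ with a set $X$ of \emph{terminals}, such that $K$ contains all edges of $G$ at its other nodes. Put $\delta_K(S):=\delta(S)\cap E(K)$. A set $S$ \emph{splits} $X$ if $\varnothing\ne S\cap X\ne X$. We consider vectors $\varphi$ indexed by the sets $\pi\subseteq X$ that split $X$, with $\varphi(\pi)=\varphi(X\sm\pi)$. One such vector is
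$$
\varphi^x(\pi):=\min\{x(\delta_K(S))\mid S\cap X=\pi\}.
$$
A tight set that splits $X$ attains this minimum, and it stays tight if its part in $K$ is replaced by another minimizer. We call this the \emph{exchange property}. A tight set $S$ that does not split $X$ has $x(\delta_K(S))\in\{0,2\}$.

Let $A(K)$ be the affine space of all $\varphi$ for which some variation $x'$ satisfies, for every tight $S$,
\begin{equation}\label{eq:A}
x'(\delta_K(S))=\begin{cases}\varphi(S\cap X)&\text{if $S$ splits $X$,}\\ x(\delta_K(S))&\text{otherwise.}\end{cases}
\end{equation}
Edges of weight $0$ and subpieces with a single terminal have no effect on $A(K)$.

An affine space is \emph{$M$-simple} if it is defined by equations with integer coefficients of absolute value at most $M$ and right-hand sides in $\Gamma$. The \emph{complexity} of $K$ is the least $M\geqslant1$ such that $A(K)$ contains an $M$-simple space through $\varphi^x$.

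In bounded dimension, an $M$-simple space has one of boundedly many rational directions. It also has a point with coordinates in $\Gamma/M'$, where $M'$ is bounded in terms of $M$. Conversely, a space with these two properties is $M''$-simple for a bounded $M''$. So projections of $M$-simple spaces, and sums of \emph{any number} of them, are $M''$-simple for a bounded $M''$.

\begin{lem}\label{lem:param}
Let $K$ have at most $M$ terminals, and let $\mathcal T$ consist of the tight sets $S$ with no heavy edge in $\delta_K(S)$. Let $\mathcal Z\subseteq\R^M$ be $M$-simple and let $z^x\in\mathcal Z$. For $S\in\mathcal T$, let $\ell_S$ be an affine function with integer coefficients of absolute value at most $M$, constant term in $\Gamma$, and $\ell_S(z^x)=x(\delta_K(S))$. Suppose that for each $z\in\mathcal Z$ some variation satisfies $x'(\delta_K(S))=\ell_S(z)$ for all $S\in\mathcal T$. Then the complexity of $K$ is bounded in terms of $M$.
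\end{lem}
\begin{proof}
Equate $\ell_S(z)$ with the right-hand side of \eqref{eq:A} for all $S\in\mathcal T$, and eliminate $z\in\mathcal Z$. The resulting space contains $\varphi^x$. It lies in $A(K)$, since the equation of any other tight cut can be met by adjusting its heavy edge.
\end{proof}

\begin{lem}\label{lem:glue}
Let $Y$ be a set of at most $M$ nodes containing the terminals of $K$. Suppose that $K$ is an edge-disjoint union of any number of pieces $K_i$, with terminal sets $X_i=Y\cap V(K_i)$ and complexity at most $M$. Then the complexity of $K$ is bounded in terms of $M$.
\end{lem}
\begin{proof}
Let $\varphi_i$ range over an $M$-simple space witnessing the complexity of $K_i$. For $\pi$ splitting $Y$, put $z(\pi):=\sum_i\varphi_i(\pi\cap X_i)$, where a term is $0$ if $\pi$ does not split $X_i$. By the exchange property, Lemma~\ref{lem:param} applies with $\ell_S(z)=z(S\cap Y)$ if $S$ splits $Y$, and $\ell_S$ constant otherwise.
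\end{proof}

If $K$ has two terminals, then $\varphi^x$ is a single number, the \emph{value} of $K$. In this case $A(K)$ is either $\R$ or a point, and in the latter case $K$ is \emph{rigid}. A rigid piece of complexity $M$ has its value in $\Gamma/M!$. A piece that is not rigid, or has its value in $\Gamma/M$, has complexity at most $M$.

\begin{lem}\label{lem:two}
Let $K$ be a piece with two terminals.
\begin{enumerate}[(i)]
\item Replace $K$ by an edge whose weight is the value of $K$, marked if and only if $K$ is rigid. The new weights lie in the subtour elimination polyhedron of the new graph. The determined edges outside $K$ are unchanged, and so is $A(K')$ for every piece $K'\supseteq K$ with no terminal interior to $K$.
\item Let $\Gamma'\supseteq\Gamma$ be a group. Suppose that $K$ is a series or parallel composition of pieces, and that the rigid ones have values in $\Gamma'$. If $K$ is rigid, then its value is in $\Gamma'$.
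\end{enumerate}
\end{lem}
\begin{proof}
The new tight cuts correspond to the old tight cuts that are not interior to $K$. By the exchange property, a variation preserving the equations of $G$ or of $K'$ gives the same weight to all minimizers in $K$, provided a tight cut separates the terminals. This weight ranges over $A(K)$, which gives (i).

For (ii), we may assume by (i) and induction that $K$ consists of two edges. Parallel edges form a rigid piece only if both are fixed. For edges in series with weights $a\leqslant b$, the value is $a$, and the only possible relations are $a=b$ and $a+b=2$. If the first edge is free and $K$ is rigid, then either both relations hold and $a=1$, or one holds and the second edge is fixed.
\end{proof}

\subsection{Properties of pieces of large complexity}

For a connected node set $C$, let $K(C)$ be the piece formed by the edges with an end in $C$. Its terminals are the neighbors of $C$.

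A \emph{chain} of length $N$ in a piece consists of connected sets $C_0\supsetneq\dots\supsetneq C_N$ of nonterminal nodes, whose neighborhoods $Y_0,\dots,Y_N$ all have the same size $a$, and of $a$ disjoint $Y_0$--$Y_N$ paths. We require that each path is either a single node, called an \emph{apex}, or meets the sets $Y_i$ in distinct nodes, in which case it is a \emph{rail}. The $i$th \emph{link} is the piece formed by the edges of $K(C_{i-1})$ not in $K(C_i)$, with terminals $Y_{i-1}\cup Y_i$.

Since $C_{i-1}$ is connected, every component of the link minus the apices meets a rail. The chain is \emph{homogeneous} if these components partition the rails in the same way in all links, and each class is adjacent to the same apices in all links. A class of rails then defines a \emph{strand}. The links of the strand are the corresponding components, with their edges to the apices. We picture $Y_0$ on the left.

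\begin{lem}\label{lem:chain}
For all $t,N,M_0$ there is $M_1$ with the following property. Every piece with at most $t$ terminals, tree-width at most $t$ and complexity more than $M_1$ contains a homogeneous chain of length $N$, with $a\leqslant 2t+1$, all of whose links have complexity more than $M_0$.
\end{lem}
\begin{proof}
Make the terminals pairwise adjacent. By Thomas' theorem~\cite{Thomas,BD}, the resulting graph has a lean tree-decomposition of width at most $2t$. This means that any two $a$-subsets of bags are joined by $a$ disjoint paths, unless a tree edge between these bags has an adhesion set of size less than $a$. Root the tree at a bag containing the terminals.

For each tree edge, consider the components $C$ induced by the nodes that occur only below it. Each $K(C)$ is a union of edges inside one bag and of pieces $K(C')$ belonging to the next tree edges. The same holds for the whole piece. By Lemma~\ref{lem:glue}, there is an increasing function $\Psi$ with $\Psi(M)>M$ such that gluing pieces of complexity at most $\max(M,M_0)$ along at most $4t+2$ nodes gives complexity at most $\Psi(M)$.

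The \emph{level} of $C$ is the least $i$ such that $K(C)$ has complexity at most the iterate $\Psi^i(1)$. Always descend to a constituent of largest level. This gives a nested sequence of sets along a path of the tree. Its level falls from a large value to at most $1$, by at most $1$ per step.

Consider a stretch of this sequence over which the level falls by a large amount, and let $a$ be its least adhesion size. If the level falls by a large amount over a substretch without size $a$, pass to that substretch. This happens at most $2t+1$ times. Afterwards we can select many sets with adhesion size $a$, whose levels fall by at least $2$ from one to the next.

Leanness gives $a$ disjoint paths, each meeting every selected adhesion set exactly once. By the pigeonhole principle, we may assume that the neighborhoods of the selected sets meet the same paths, and we discard the other paths. Color each pair of selected sets by the set of paths that are stationary between them, the partition of the other paths into components, and the stationary nodes adjacent to each component. Ramsey's theorem gives a homogeneous chain. A link of complexity at most $M_0$ would allow the level to fall by at most $1$, so there is none.
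\end{proof}

\section{Properties of strands}\label{sec:strands}

\subsection{Blocks without beads}

A graph with roots $u,w,o$ \emph{contains a bead} if it has $B_1$, $B_2$ or $B_3$ as a rooted minor, possibly with $u$ and $w$ exchanged. To find one, take a cycle through $u$ and $w$ avoiding $o$. Call one of its nodes \emph{linked} if a path joins it to $o$ without meeting the cycle again. We get:
\begin{itemize}
\item $B_1$ if one $u$--$w$ arc has two inner nodes, one of them linked, and the other arc has an inner node;
\item $B_2$ if an arc has two linked inner nodes;
\item $B_3$ if an arc has a linked inner node that is next to neither $u$ nor $w$.
\end{itemize}

\begin{lem}\label{lem:block}
Let $H$ have roots $u,w,o$ and contain no bead. Suppose that $B:=H-o$ is $2$-connected, and that the set $Z$ of neighbors of $o$ in $B-\{u,w\}$ is nonempty. Then one of the following holds.
\begin{enumerate}[(a)]
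\item Every node of $Z$ is adjacent to $u$ and $w$.
\item $Z=\{z\}$, the nodes $u,w$ are adjacent, and $z$ is adjacent to one of them.
\item $Z=\{z\}$, and $u,w,z$ have degree $2$ in $B$, with the same neighbors $y,y'$.
\end{enumerate}
All these adjacencies are by unmarked edges. If moreover $H$ is a piece of a $3$-connected graph, with terminals $u,w,o$, then some set of at most five nodes meets all cycles of $B$.
\end{lem}
\begin{proof}
Subdivide the marked edges. Suppose that $z\in Z$ is not adjacent to both $u$ and $w$.

\smallskip\noindent\emph{Case 1: a cycle $C$ of $B$ contains $u,w,z$.} Excluding $B_1$ shows that the arc avoiding $z$ is an edge. Excluding $B_3$ shows that $z$ is next to $u$ or $w$. Let $z'\in Z\sm\{z\}$. If $z'$ is on $C$, we get $B_2$. Otherwise take two paths from $z'$ to $C$ that share only $z'$. We get $B_1$ if they end at $u$ and $w$. In all other cases we get $B_2$, after rerouting $C$ through $z'$ if both ends are in $\{u,w,z\}$. Thus (b) holds.

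\smallskip\noindent\emph{Case 2: there is no such cycle.} Take a cycle $C$ through $u,w$, and two paths from $z$ to $C$ that share only $z$. Their ends $y,y'$ are inner nodes of different arcs, and both are linked. Excluding $B_1$ gives $C=uywy'u$. If the $z$--$y$ path had an inner node, contracting $uy$ would give $B_3$. So $zy$, and likewise $zy'$, are edges.

A third neighbor of $u$, $w$ or $z$ in $B$ would start a further path to another of these five nodes. If the path ends in $\{u,w,z\}$, we are in Case~1. Otherwise it has an inner node and gives $B_1$ or $B_3$ as before. Finally, a second node of $Z$ would link, say, $y'$ to $o$ while avoiding $u,w,y,z$. Contracting $uy$ would then give $B_2$. Thus (c) holds.

\smallskip
Now assume $3$-connectivity. In case (c) there are no further nodes, apart from subdivision nodes.

Suppose that $|Z|\geqslant3$ and that $B-\{u,w\}$ has a cycle. The component of this cycle contains some $z\in Z$ and a neighbor $v$ of $z$. A shortest path from $v$ to $Z\cup\{u,w\}$ in $B-z$ extends to a $u$--$w$ path through $z$ and $v$ that uses at most two nodes of $Z$. A third node of $Z$ gives $B_1$.

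In the remaining cases, suppose that a cycle of $B$ avoids $Z\cup\{u,w\}$. Join it to $u,w,o$ by disjoint paths. The last of these passes through some $z\in Z$. In case (b), the edge $uw$ gives $B_2$. In case (a), contracting the path to $u$ and using the edge $zw$ gives $B_1$.
\end{proof}

For a piece $K$ with three terminals, write $\xi_i$ for the coordinate $\varphi(\{i\})$, and let $U(K)\subseteq\R^3$ be the direction space of $A(K)$. An \emph{$i$-set} is the part in $K$ of a tight set whose only terminal is $i$. The terminal $i$ is \emph{active} if an $i$-set exists. Otherwise the unit vector $e_i$ lies in $U(K)$. We say that $i$ \emph{captures} the nodes of its $i$-sets. The following facts will be used repeatedly.
\begin{itemize}
\item Unions of $i$-sets are $i$-sets, by \eqref{eq:sub}.
\item A node joined to all three terminals by edges of positive weight is captured by at most one of them, by \eqref{eq:posi}.
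\item If $vi$ and $vj$ are free edges and neither $i$ nor $j$ captures $v$, then shifting weight from $vj$ to $vi$ shows that $e_i-e_j\in U(K)$.
\end{itemize}

A vector is \emph{short} if it has one or two nonzero entries, each $\pm1$. For terminals $u,w,o$, we call $U(K)$ \emph{nice} if it is spanned by short vectors and, in case $o$ is active, is none of the three planes
\begin{equation}\label{eq:bad}
\xi_u=\xi_w,\qquad \xi_w=-\xi_o,\qquad \xi_u=-\xi_o .
\end{equation}

\begin{lem}\label{lem:cell}
Let $H$ be a piece with terminals $u,w,o$ that contains no bead and no edge $uo$ or $wo$. Suppose that $H$ is the single edge $uw$, or that $B:=H-o$ is $2$-connected and all weights in $H$ are positive. Then $U(H)$ is nice or contains $e_u-e_w$.
\end{lem}
\begin{proof}
A single edge gives a nice space. Otherwise define $Z$ as in Lemma~\ref{lem:block}, and merge parallel edges at $o$ by Lemma~\ref{lem:two}.

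\smallskip\noindent\emph{Case 1: $Z=\varnothing$ or (a) holds.} If some $z\in Z$ is captured by neither $u$ nor $w$, then $e_u-e_w\in U(H)$. So let $Z=Z_u\cup Z_w$, where $i$ captures $Z_i$. If $o$ is active, then $\{o\}$ is an $o$-set.

There is a partition $V(B)=S_u\cup S_w$ with $i\in S_i$ and $S_i\cap Z=Z_i$, such that $S_i$ is an $i$-set whenever $i$ is active. This is clear unless both $u$ and $w$ are active. In that case let $S$ and $T$ be the largest $u$-set and $w$-set. The cuts of $V(B)\sm T$ and $V(B)\sm S$ have the same total weight as those of $S$ and $T$, so both are minimizers.

Consider a variation satisfying \eqref{eq:A}. Let $g$, $h_u$, $h_w$ be the changes it makes on $\delta(S_u:S_w)$, $\delta(Z_u:o)$, $\delta(Z_w:o)$ within $H$. The active coordinates change by $(g+h_u,\,g+h_w,\,h_u+h_w)$. If $z\in Z_u$ and $zo$ is free, we may shift weight between $zo$ and $zw$, and symmetrically for $Z_w$. Such shifts reduce any variation to one with $h_u=h_w=0$.

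Hence $U(H)$ is spanned by the $e_i$ with $i$ inactive and by some of $e_u+e_w$, $e_w-e_o$, $e_u-e_o$. The second of these is needed only if $u$ is active, and the third only if $w$ is active. Such a space is nice.

\smallskip\noindent\emph{Case 2: (b) or (c) holds.} Call a subspace of $\R^3$ \emph{regular} if it is defined by equations of the forms $\xi_i=0$ and $\pm\xi_1\pm\xi_2\pm\xi_3=0$. Regular spaces are nice. A regular space that contains a unit vector is a coordinate subspace.

We first show that $U(B)$ is regular, where $B$ has terminals $u,w,z$. In case (b), some terminal $i$ has free edges to the others, $j$ and $k$. So $U(B)$ contains the plane $\xi_i=\xi_j+\xi_k$. In case (c), shifts at $y$ and $y'$ show that $U(B)$ contains the plane $\xi_u+\xi_w+\xi_z=0$, unless one terminal $i$ captures both. In that event $e_j-e_k\in U(B)$. If $j$ or $k$ is inactive, then $e_j,e_k\in U(B)$. Otherwise $\delta_B(j)$, $\delta_B(k)$ and their union are the cuts of a $j$-set, a $k$-set and an $i$-set, so $U(B)$ lies in the plane $\xi_i=\xi_j+\xi_k$. In all cases $U(B)$ is regular.

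Let $\eta$ range over $U(B)$, and let $\gamma$ be the change on $zo$, with $\gamma=0$ if this edge is fixed. By the exchange property, $U(H)$ is obtained by eliminating $\eta,\gamma$ from the following equations. There is one for each intersection with $\{u,w,z\}$ of a tight set avoiding $o$:
$$
\begin{array}{lll}
\{u\}:\ \xi_u=\eta_u,&\{u,z\}:\ \xi_u=\eta_w+\gamma,&\{z\}:\ \eta_z=-\gamma,\\
\{w\}:\ \xi_w=\eta_w,&\{w,z\}:\ \xi_w=\eta_u+\gamma,&\\
\{u,w\}:\ \xi_o=\eta_z,&\{u,w,z\}:\ \xi_o=\gamma.&
\end{array}
$$

Suppose that neither $\{u,z\}$ nor $\{w,z\}$ occurs. If $o$ is inactive, then $U(H)$ is spanned by $e_o$ and the projection of a regular space, so it is nice. If $z$ is inactive in $B$, then $U(B)$ and $U(H)$ are coordinate subspaces. If both are active, eliminating $\gamma$ leaves $\xi_o=\pm\eta_z$ or $\xi_o=\eta_z=0$, so $U(H)$ is regular.

By symmetry, it remains to suppose that $\{u,z\}$ occurs. By \eqref{eq:posi}, $\{w,z\}$ does not occur. By \eqref{eq:sub}, if $\{u,w\}$ occurs then so does $\{u,w,z\}$. Thus $\eta_z=\pm\gamma$, or else $U(B)$ is a coordinate subspace with $\eta_z$ unconstrained. Either way, the possible vectors $(\eta_u,\eta_w,\gamma)$ form a regular space.

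We may impose $\eta_u=\eta_w+\gamma$, since this is required if $\{u\}$ occurs and $\eta_u$ is unconstrained otherwise. So $U(H)$ is spanned by a regular subspace of the plane $\xi_u=\xi_w+\xi_o$, and by those of $e_w,e_o$ whose terminal is inactive. This space is nice.
\end{proof}

\subsection{Strands with one rail}

Consider a strand with one rail and one apex $o$. Delete edges of weight $0$ as long as the strand minus $o$ stays connected. The ends of the rail are now joined by a sequence of blocks of the strand minus $o$. Each block is a single edge or has only positive weights. The nodes shared by consecutive blocks, and the two ends, are the \emph{joints}.

Within a link, whatever hangs at a node $z$ of these blocks forms a piece with terminals $z,o$, the \emph{spoke} at $z$. A \emph{cell} is a block together with the spokes at its nodes other than its joints $u,w$. The spoke at a joint also counts as a cell, with $u=w$ and with $\xi_u,\xi_w$ unconstrained. Replace the spokes by edges using Lemma~\ref{lem:two}, and drop those of weight $0$. We see that the conclusion of Lemma~\ref{lem:cell} holds for every cell of a link that contains no bead.

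A \emph{run} of a tight set $S\not\ni o$ is a maximal sequence of consecutive joints in $S$. Its \emph{body} is the part of $S$ in the cells that touch it. A run is \emph{left} or \emph{right} if it contains that end of the strand. If it is neither, its body is a tight set. A link is \emph{mixed} if some left run stops in one of its cells and some right run starts in one of its cells.

\begin{lem}\label{lem:mixed}
In a link lying strictly between two mixed links, all spokes have value $0$.
\end{lem}
\begin{proof}
Let $S$ be the body of a left run that stops after the link, and $T$ that of a right run that starts before it. Within the strand, $S$ has a minimum cut among the sets that contain the left end and avoid the right end and $o$. Indeed, otherwise replacing the body would give a cut of weight less than $2$. The symmetric statement holds for $T$. By the exchange property, we may assume that $S$ and $T$ agree on the link. By \eqref{eq:posi}, the edges from $S\cap T$ to $\overline{S\cup T}$ have weight $0$, and they separate the joints of the link from $o$.
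\end{proof}

\begin{lem}\label{lem:ring}
In a strand with one rail and one apex, consider the links that contain no bead and whose cells have complexity at most $M$. All but at most two of them have complexity bounded in terms of $M$.
\end{lem}
\begin{proof}
If all spokes of such a link $K$ have value $0$, then $K$ reduces to a series composition and Lemma~\ref{lem:two} applies. So by Lemma~\ref{lem:mixed} and symmetry, we may assume that no right run starts in $K$. Let the cells of $K$ be $H_1,\dots,H_m$, where $H_j$ has joints $u_{j-1},u_j$.

For each $j$, choose an $M'$-simple space $A_j\subseteq A(H_j)$ through $\varphi^x$, with $M'$ bounded, as follows. If $U(H_j)$ is nice, take $A(H_j)$ itself, which is possible since there are finitely many nice spaces. Otherwise take an $M$-simple subspace, and add the directions $e_u-e_w$ and $e_i$ for all inactive $i$.

All non-right runs through $u_j$ have the same cut weight $g_j$ in the cells after $H_j$ that they touch. Indeed, each minimizes this weight, as in the proof of Lemma~\ref{lem:mixed}. Put $g_j:=0$ if there is no such run. Now treat the $g_j$ as variables, let $(\xi_u,\xi_w,h_j)$ range over $A_j$, and impose
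\begin{align*}
\xi_u&=g_{j-1}&&\text{if a run stops in }H_j,\\
\xi_w&=2-g_j&&\text{if a run starts in }H_j,\\
g_{j-1}&=h_j+g_j&&\text{if a non-right run contains $u_{j-1}$ and $u_j$.}
\end{align*}
The actual weights solve this system. Every solution comes from a variation $x'$ that satisfies \eqref{eq:A} in each cell.

Let $S\not\ni o$ be tight. If $S$ contains all the $u_j$, then $x'(\delta_K(S))=\sum_j h_j$. Otherwise, by telescoping, $x'(\delta_K(S))$ is an integer constant, plus $g_0$ if $u_0\in S$, minus $g_m$ if $u_m\in S$. By Lemma~\ref{lem:param}, it suffices to show that the triples $(g_0,g_m,\sum_j h_j)$ form an $M''$-simple space with $M''$ bounded.

Consider the relation that $H_j$ imposes on $(g_{j-1},g_j,h_j)$. We may include the first two equations in any case, since otherwise the coordinate concerned is unconstrained. We claim that one of the following holds.
\begin{enumerate}[(1)]
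\item The possible pairs $(g_{j-1},g_j)$ form a Cartesian product.
\item They form a line of slope $\pm1$, and $h_j$ is constant or unconstrained.
\end{enumerate}
Without the third equation, this is immediate for a direction space that is spanned by short vectors or contains $e_u-e_w$. With it, $o$ is active, and we intersect the direction space with the plane $\xi_u+\xi_w=\xi_o$. The claim can fail only if the intersection is a line on which no coordinate vanishes. This is impossible if $e_u-e_w$ is present. Among the spaces spanned by short vectors, it happens only for the planes \eqref{eq:bad}.

Cut the sequence $g_0,\dots,g_m$ at the cells of type (1). Within each part we have $g_j\in\pm\tau+\Gamma/M_2$ for a bounded $M_2$, where $\tau$ is $0$ or a free parameter of that part. Each $h_j$ is unconstrained, or is an affine function of $g_{j-1},g_j$ with coefficients from a bounded set of rationals and constant term in $\Gamma/M_2$. For type (2) these coefficients vanish. So each parameter $\tau$ affects at most two of the $h_j$. The triples therefore form a sum of boundedly simple spaces, as required.
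\end{proof}

The next lemma will supply the bound on the complexity of cells.

\begin{lem}\label{lem:forest}
Let $K$ be a piece with at most three terminals and no $D_n$ minor, in which a set $Y$ of at most $11$ nodes meets all cycles. Then the complexity of $K$ is bounded in terms of $n$.
\end{lem}
\begin{proof}
Otherwise Lemma~\ref{lem:chain} gives a long homogeneous chain whose links have large complexity. Pass to a long subchain whose links meet $Y$ only in apices. A strand with two rails would contain a cycle avoiding $Y$. A strand with two apices would contain $D_n$, by contracting every other link, apart from the apices, to a node.

So every strand has one rail and at most one apex, and is a tree apart from its apex. By Lemma~\ref{lem:two}, its links have complexity $1$ if it has no apex, and its cells have complexity $1$ otherwise. By Lemmas~\ref{lem:ring} and~\ref{lem:glue}, some link of the chain has bounded complexity, a contradiction.
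\end{proof}

\subsection{Strands with two rails}\label{sec:two}

A \emph{strip} is built along a sequence of node pairs $\sigma_j=\{p_j,q_j\}$, $0\leqslant j\leqslant m$. Each \emph{step} from one pair to the next adds one of the following:
\begin{itemize}
\item a \emph{rung}, which is an unmarked edge inside the pair, and leaves the pair unchanged;
\item a \emph{rail edge}, from one node of the pair to a new node that replaces it;
\item a \emph{cross}, which consists of four unmarked edges from the pair to a new pair.
\end{itemize}

\begin{lem}\label{lem:strip}
Let $G$ be $3$-connected, and let $K$ be a link of a strand with two rails and no apex. Then $K$ is a strip, or the rails can be rechosen within $K$ so that they are joined by a path with an inner node or a marked edge.
\end{lem}
\begin{proof}
Suppose that the second outcome fails, and let $P,Q$ be any choice of rails. Each component of $K-(P\cup Q)$, and each chord of a rail, attaches to only one rail and spans a subpath of it. Suppose that there is one on $P$, and take a maximal union of spans overlapping in edges. Its ends do not form a $2$-cutset, so one of its inner nodes $v$ has a neighbor on $Q$. Rerouting $P$ around $v$ gives the second outcome. Hence $P$ and $Q$ are induced and cover $K$, and all edges between them are unmarked.

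Number the nodes of $P$ and $Q$ as $a_1,a_2,\dots$ and $b_1,b_2,\dots$. Suppose that $a_ib_l$ and $a_jb_k$ are edges with $i<j$ and $k<l$. They give another choice of rails. So $j=i+1$ and $l=k+1$, and the edges $a_ia_j$, $b_kb_l$ are unmarked. Thus edges between $P$ and $Q$ cross only inside crosses, and no further edge crosses one of these. Hence $K$ is a strip.
\end{proof}

Fix a strip and numbers $c,P_0,Q_0\geqslant0$ with $|P_0-Q_0|\leqslant c$. A \emph{sweep} is a black and white coloring of $\sigma_i\cup\dots\cup\sigma_j$, not all white, such that:
\begin{itemize}
\item $\sigma_i$ is monochromatic, or $i=0$;
\item the pairs strictly between $\sigma_i$ and $\sigma_j$ have both colors;
\item $\sigma_j$ has both colors or is white. In the latter case the sweep is \emph{closed}.
\end{itemize}
The edges of a sweep are the bichromatic edges of its steps. Its \emph{cost} is their weight plus a starting cost. The starting cost is $0$ if $\sigma_i$ is white, $c$ if it is black, and $P_0$ or $Q_0$ if only $p_0$ or only $q_0$ is black.

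Let $P_j$ and $Q_j$ be the least costs of sweeps ending at $\sigma_j$ with only $p_j$, respectively only $q_j$, black. Exchanging the colors shows that $|P_j-Q_j|\leqslant c$. A \emph{geodesic} is a closed sweep of cost $2$, or a sweep attaining $P_m$ or $Q_m$.

\begin{lem}\label{lem:sweep}
Suppose that all closed sweeps cost at least $2$. Then there are a $2$-simple space $\mathcal Z\subseteq\R^7$, a point $z^x\in\mathcal Z$, and an affine function $\ell_W$ for each geodesic $W$ without heavy edges, with the following properties. Each $\ell_W$ has coefficients $0,\pm1$ and an integer constant term, and $\ell_W(z^x)=x(W)$. For each $z\in\mathcal Z$, some variation satisfies $x'(W)=\ell_W(z)$ for all these $W$.
\end{lem}
\begin{proof}
If a cross has an edge of weight $0$, deleting it leaves two rail edges and a rung. We assume that this has been done before sweeps are defined, so that crosses have positive weights. If a cross has a heavy edge, contract it. The cross becomes two rungs and a rail edge, and the geodesics of interest remain geodesics. So all weights in crosses lie in $(0,1]$.

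Discard the rungs of weight $0$. Group maximal sequences of rail edges into \emph{faces}. The strip is now a sequence of rungs, crosses and faces, with no two faces consecutive.

Let $z^x$ consist of $c$ and the values $P_j,Q_j$ at three places: the left end, the end of the first member of this sequence, and the right end. Let $\mathcal Z$ be the least $2$-simple space containing $z^x$. Given $z\in\mathcal Z$, define an odd, $\Gamma$-periodic function $\theta:\R\to\R$ as follows. At $c$ and at the six numbers $P_j\pm Q_j$, it equals the change of that quantity from $z^x$ to $z$. It vanishes wherever oddness and periodicity do not then prescribe it. This is consistent by the choice of $\mathcal Z$.

We denote changes by a dot, and put $\dot c:=\theta(c)$. The \emph{standard change} of a pair of numbers $(a,b)$ is defined by
$$
\dot a+\dot b=\theta(a+b),\qquad \dot a-\dot b=\theta(a-b).
$$
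It is symmetric in $a,b$, and $\dot a=0$ if $a\in\Gamma$. Replacing $a$ by $2-a$ negates $\dot a$ and preserves $\dot b$. Each of the relations $a-b=c$ and $a+b+c=2$ is preserved if it holds.

Every initial part of a geodesic has least cost. So it suffices to assign changes to the edges and to the values $P_j,Q_j$ that preserve the equations along which geodesics start, continue and close. A value is \emph{used} if a geodesic passes through it. Below, $(P,Q)$ and $(P',Q')$ are the values before and after a member of the sequence. They receive the standard change, except possibly before a face.

\smallskip\noindent\emph{Faces.} Let $t$ and $b$ be the least weights on the $p$-rail and the $q$-rail of the face, or $\infty$ if there is no such edge. Then
$$
P'=\min(P,t,c+b),\qquad Q'=\min(Q,b,c+t),
$$
and $P+t$, $Q+b$, $c+t+b$ are all at least $2$. Change an edge of the $p$-rail by $\dot P'$ if its weight is $P'$, by $-\dot P'$ if its weight is $2-P'$, and by $0$ otherwise. Apply the same rule to $P$ if it is used, and treat the $q$-rail symmetrically. Fixed edges do not change. Up to symmetry, the possible equations are the following.
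\begin{itemize}
\item The equations $P'=P$ and $P'=t$, and a sum of $2$ for two edges on one rail, are preserved by the rule.
\item If $P+t=2$, then $c+b\geqslant P$. So $P'\in\{P,t\}$ and the rule applies.
\item If $P'=c+b$, then $Q'\geqslant P'-c=b$, so $Q'=b$. The equation reads $P'-Q'=c$.
\item Let $c+t+b=2$. If $(P',Q')=(t,b)$, this is preserved. Otherwise, say $P'<t$. As $P\geqslant2-t=c+b$, we get $P'=c+b=2-t$, and the previous item applies.
\end{itemize}

If $P\in\{P',2-P'\}$ and $Q\in\{Q',2-Q'\}$, then the rule agrees with the standard change of $(P,Q)$. This is so when both values are used. It is also so when $P$ is used and $P=Q+c$. Indeed, $P'=P$ then gives $Q'=Q$, while $P+t=2$ gives $c+t=2-Q\leqslant b$ and hence $Q'=\min(Q,2-Q)$.

Thus the change before a face can be taken to be standard, or else it is \emph{loose}. By this we mean that, up to symmetry, only $P$ is used, $P<Q+c$, and $\dot P=0$ if $P\in\Gamma$. At the left end the change is standard, because the equations $P=P'$ and $P=2-P'$ are among those of $\mathcal Z$ when they hold.

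\smallskip\noindent\emph{Rungs.} A rung is a free edge whose weight is added to both $P$ and $Q$. Since $P-Q=P'-Q'$, its change can be chosen to match any standard or loose change of $(P',Q')$.

\smallskip\noindent\emph{Crosses.} Let $\alpha,\beta,\gamma,\kappa$ be the weights of $pp',pq',qp',qq'$, and let $\Sigma$ be their sum. Put $t=\alpha+\beta$, $b=\gamma+\kappa$, $t'=\alpha+\gamma$ and $b'=\beta+\kappa$. Sweeps close here at costs $P+t$, $Q+b$ and $c+\Sigma$.

A sweep that continues with only $p,p'$ black costs at least
$$
P+\beta+\gamma\geqslant 2-\alpha+\gamma\geqslant t'.
$$
If a geodesic does so, we call $pp'$ \emph{pinned}. In that case $\alpha=1$, $P+t=2$, $P'=t'$, and $P'$ is used. The same applies to the other three edges. In particular $P'=\min(t',c+b')$ and $Q'=\min(b',c+t')$.

We choose changes with $\dot t+\dot b=\dot t'+\dot b'=\theta(\Sigma)$. If both $P+t=2$ and $Q+b=2$, take the standard change of $(t,b)$. Otherwise at most one of $\dot t,\dot b$ is prescribed. On the other side there are three cases.
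\begin{itemize}
\item If the change of $(P',Q')$ is standard and $(P',Q')=(t',b')$, use it for $(t',b')$.
\item If it is standard and, say, $Q'=c+t'<b'$, then $P'=t'$. Put $\dot t':=\dot P'$.
\item If it is loose with $P'$ used, then $P'<c+b'$, so $P'=t'$. Again put $\dot t':=\dot P'$.
\end{itemize}

These choices determine the four edge changes up to a multiple of $(1,-1,-1,1)$. It remains to keep the pinned edges unchanged. This is possible for one edge, so we check pairs. If $pp'$ and $pq'$ are pinned, then $P=0$, so $\dot t=0$. If $pp'$ and $qp'$ are pinned, then $P'=2$, so $\dot t'=0$. If $pp'$ and $qq'$ are pinned, then $(t',b')=(b,t)$ and both pairs have the standard change. Hence $\dot\alpha-\dot\kappa=\dot t-\dot b'=0$. In each case the two conditions coincide, and the other pairs are symmetric.

\smallskip
The weight of a geodesic is its final cost ($2$, $P_m$ or $Q_m$) minus its starting cost. This difference is the required function $\ell_W$.
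\end{proof}

\begin{lem}\label{lem:ladder}
Suppose that $G$ has no $\Pi_n$ minor, and consider a strand whose links are strips. If it is long enough in terms of $n$ and $N$, then it has $N$ consecutive links whose complexity is at most an absolute constant.
\end{lem}
\begin{proof}
First break up the crosses that have an edge of weight $0$, as above.

\smallskip\noindent\emph{Case 1: a tight set $S$ splits all pairs in a long interval $J$ of links.} Choose the rails $P\subseteq S$ and $Q\subseteq\overline S$ in $J$. If $P$ lay on a cycle of $G[S]$ and $Q$ on a cycle of $G[\overline S]$, we would get $\Pi_n$, since each link joins $P$ to $Q$. So we may assume that all edges of $P$ are bridges of $G[S]$.

A link with no edge of positive weight between $P$ and $Q$ has bounded complexity, by Lemmas~\ref{lem:two} and~\ref{lem:glue}. Contracting $S$ turns $J$ into a strand with rail $Q$ and one apex, to which Lemma~\ref{lem:mixed} applies. So, apart from at most four links and up to reversing $J$, it suffices to treat a link $K$ with two properties. First, some earlier link of $J$ has an edge of positive weight between $P$ and $Q$. Second, no left run of a tight subset of $\overline S$ stops in $K$.

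Let $S_0$ be the component of $G[S]\setminus E(P)$ containing the first node of $P$. Call a sweep of $J$ \emph{real} if it starts at a white pair, or at the first pair with only its node of $P$ black. In the latter case we count $S_0$ as black, and we count the edges of $\delta(S_0)$ outside $J$ as edges of the sweep. The cost of a real sweep is the weight of its edges. Closed real sweeps are cuts of $G$, so they cost at least $2$.

Suppose that a real sweep follows a tight set and is not closed. Then it has least cost among the real sweeps with the same ending. Otherwise, the symmetric difference of the tight cut with the two sweeps would be a cut of weight less than $2$ that splits their last pair. On $K$, let $c:=2$, and let $P_0,Q_0$ be the least costs of real sweeps reaching its first pair, truncated at $2$. The hypothesis of Lemma~\ref{lem:sweep} holds, and $\delta_K(S)$ is a geodesic.

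Let $T\subseteq S$ be tight, and suppose that it contains $P$ from its first node up to an edge $e\in\delta_K(T)$. Let $S_1,S_2$ be the components of $G[S]\setminus e$, with $T\subseteq S_1$. By the first property of $K$,
$$
x(\delta(S\sm T))=4-2x(\delta(T:\overline S))<4 .
$$
Hence $S\sm T$ is connected, so $T=S_1$, and $\delta(T)$ is a closed real sweep.

Together with the second property of $K$, this shows the following for every tight subset $T$ of $S$ or of $\overline S$. Either $\delta_K(T)=\delta_K(S)$, or $\delta_K(T)$ is made of real sweeps restricted to $K$, at most one of them closed. So $\delta_K(T)$ consists of at most two geodesics. If a tight set $T$ crosses $S$, then \eqref{eq:sub} expresses $\delta(T)$ through $\delta(S)$, $\delta(S\cap T)$ and $\delta(S\cup T)$, up to edges of weight $0$. None of these cuts then has a heavy edge. Lemmas~\ref{lem:sweep} and~\ref{lem:param} now bound the complexity of $K$.

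\smallskip\noindent\emph{Case 2: there is no such set.} Call a closed sweep \emph{odd} if it starts at a black pair. Closed sweeps starting at a white pair are cuts of $G$, and so is the symmetric difference of two odd sweeps. Hence, in the first or the last third $J$ of the strand, the least weight $\lambda$ of an odd sweep is at least $1$. Let $O^*$ attain it.

Let $K$ be a link far from both ends of $J$. Put $c:=\max(2-\lambda,0)$. Let $P_0,Q_0$ be the least costs of sweeps that start at a monochromatic pair of $J$ and reach the first pair of $K$. Again all closed sweeps cost at least $2$.

For a tight set $S$, the edges of $\delta_K(S)$ are covered by disjoint closed sweeps $O\subseteq\delta(S)$ that start at monochromatic pairs of $J$. There are at most two of them, as each has weight at least $1$. If $O$ is not odd, its weight is $2$.

If $O$ is odd, consider the cut $\delta(S)\triangle O\triangle O^*$. If it is nonempty, then $2\leqslant2-x(O)+\lambda$. If it is empty, then $x(O)=2-\lambda\leqslant\lambda$. Either way $x(O)=\lambda$. So each $O$ has cost $2$, and its restriction to $K$ is a geodesic. We conclude by Lemmas~\ref{lem:sweep} and~\ref{lem:param}.
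\end{proof}

\subsection{Final analysis}

\begin{prop}\label{prop:3conn}
For every $n$ there is an integer $M(n)$ with the following property. If the marked graph $G$ is $3$-connected and has none of $D_n,\Pi_n,L_n,F_n,R_n,R'_n$ as a minor, then every determined edge $f$ has $x(f)\in\Gamma/M(n)$.
\end{prop}
\begin{proof}
We may assume that $f$ is free. The piece $G\setminus f$, whose terminals are the ends of $f$, is then rigid with value $2-x(f)$. So it suffices to bound its complexity. Its tree-width is bounded, since it excludes the planar graph $D_n$~\cite{RS}.

If its complexity is large, Lemma~\ref{lem:chain} gives a long homogeneous chain whose links all have large complexity. We show that each strand, within any long interval, has a long subinterval of links whose complexity is bounded in terms of $n$. Treating the strands in turn and applying Lemma~\ref{lem:glue} then gives a contradiction.

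As in Lemma~\ref{lem:forest}, a strand has at most one apex. By $3$-connectivity, a strand with one rail has an apex.

\smallskip\noindent\emph{Case 1: at least three rails, or two rails and an apex.} In each link there are rails $P,Q$ and a further rail or apex $O$ such that $Q$ is joined to $P$ and to $O$ by paths internally disjoint from all rails and apices. The same triple occurs in many links that are far apart. Contract $O$ to a node $o$. In these links, alternately contract the $P$--$Q$ path and keep the $Q$--$O$ path. This gives $F_n$, so the case does not occur.

\smallskip\noindent\emph{Case 2: one rail and an apex $o$.} Deleting $o$ and an inner joint leaves $G$ connected. So a path outside the strand joins the ends of the rail. Many links containing beads would therefore give $F_n$, $R_n$ or $R'_n$. Hence only boundedly many links contain a bead.

Consider any other link, before edges of weight $0$ are deleted. By $3$-connectivity, all blocks of the link minus $o$ lie in one sequence between the ends of the rail. Each block other than an edge has a neighbor of $o$ besides its joints. By Lemma~\ref{lem:block}, at most five nodes meet all cycles of a block. After the deletions, each cell lies within $o$ and two of these blocks. So Lemma~\ref{lem:forest} bounds the complexity of the cells, and Lemma~\ref{lem:ring} applies.

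\smallskip\noindent\emph{Case 3: two rails and no apex.} Deleting the two nodes shared by consecutive links leaves $G$ connected. So a path outside the strand joins its two ends. Many links with the second outcome of Lemma~\ref{lem:strip} would give $L_n$. Here the first and last connections between the rails serve to bring both ends of the outside path to the same rail. Hence all but boundedly many links are strips, and Lemma~\ref{lem:ladder} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We may assume that $G$ is simple. Since $\sub G$ is the product of the polyhedra of the blocks, we may also assume that $G$ is $2$-connected. No edge is marked.

Let $x\in\sub G$, let $f$ be a determined edge, and root the Tutte tree at the graph $T$ containing $f$. Let $d$ be the largest number of $3$-connected graphs on a path from the root. We show by induction on the tree that $x(f)\in M(n)^{-d}\Z$.

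Each virtual edge of $T$ represents a piece $K$ with two terminals. Suppose that $K$ is rigid with value $a$, and add an edge of weight $2-a$ between its terminals. We obtain a minor of $G$, with a point of its subtour elimination polyhedron in which the new edge is determined. By induction, $a\in\Gamma:=M(n)^{-d'}\Z$, where $d'=d-1$ if $T$ is $3$-connected and $d'=d$ otherwise.

Replace all these pieces by edges as in Lemma~\ref{lem:two}. Each piece contains a path between its terminals with an inner node. So the marked graph $T$ is a minor of $G$, and $f$ is determined in it. Now apply Proposition~\ref{prop:3conn} if $T$ is $3$-connected, and Lemma~\ref{lem:two}(ii) to $T\setminus f$ if $T$ is a cycle or a bond.

At a vertex of $\sub G$ all edges are determined, and the bound follows.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We call $x$ \emph{feasible} if $x\in\sub G$. The following facts help to check this.
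\begin{enumerate}[(a)]
\item Feasibility is preserved by contractions, and by subdividing an edge of weight $1$ into two edges of weight $1$.
\item If $x(\delta(S))=2$, and shrinking either $S$ or $\overline S$ gives feasible weights, then $x$ is feasible. This follows from \eqref{eq:sub}.
\item If all weights are at most $1$ and all degrees $x(\delta(v))$ are at least $2$, then $x(\delta(S))\geqslant2$ for each nonempty $S$ inducing a forest.
\item The $2$-sum of two feasibly weighted graphs, along edges whose weights add up to $2$ and which are then deleted, is feasible.
\end{enumerate}
For $0\leqslant\varepsilon\leqslant1$, let $K_4(\varepsilon)$ have nodes $v,t,v',t'$ and the feasible weights
$$
x(vt)=2-2\varepsilon,\quad x(vv')=x(vt')=1,\quad x(tv')=x(tt')=\varepsilon,\quad x(v't')=1-\varepsilon .
$$

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For each family we give feasible weights $x$ on a minor. Let $x'$ be a vertex of the least face containing $x$, and note the following. If two disjoint tight sets are joined by a single edge, of weight $1$, then their union is tight, so $x'=1$ on this edge. If one of the sets is a node with two edges, then $x'=1$ on both. We use this without further mention.

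\smallskip\noindent\emph{The graph $D_{2m}$.} Let the path be $u_1w_1\cdots u_mw_m$, let $s,t$ be the other nodes, and put $\varepsilon:=1/(m-1)$. Give weight $1$ to $u_iw_i$ and weight $\varepsilon$ to $sw_i$ and $u_it$. Give weight $1-\varepsilon$ to $su_1$, $w_iu_{i+1}$ and $w_mt$, and delete the other edges. Sending $1-2\varepsilon$ along each $u_iw_i$ and saturating the other edges gives an $s$--$t$ flow of value $2$. With (c), this proves feasibility.

All nodes and all sets $\{s,u_1,\dots,w_i\}$ are tight. The nodes give $x'(sw_i)=x'(u_{i+1}t)$, and consecutive sets give $x'(sw_i)=x'(u_it)$. The equation at $s$ shows that this common value is $1/(m-1)$.

\smallskip\noindent\emph{The graph $\Pi_{2m}$.} Give each $p_iq_i$ weight $\varepsilon:=1/m$. On the two cycles alternate the weights $1$ and $1-\varepsilon$, in opposite phases. A cut that splits both cycles has weight at least $4-4\varepsilon\geqslant2$. A cut that splits just one is covered by (c), and the cut between the cycles is tight. The edges of weight less than $1$ form a single cycle. So the equations at the nodes make all $x'(p_iq_i)$ equal, and hence equal to $1/m$.

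\smallskip\noindent\emph{The graphs $R_{2m}$ and $R'_{2m}$.} Pass to a ring of $m$ beads in which consecutive beads are joined by single edges, and put $\varepsilon:=1/m$. For $B_2$, give weight $1$ to $uz,z'w$, weight $\varepsilon$ to $uw,zo,z'o$, and weight $1-\varepsilon$ to $zz'$ and the joining edges. By (b), we may shrink the edges of weight $1$ and then each set $\{u,z,z',w\}$. This leaves a wheel, which is feasible by (c). The weights for $B_3$ arise by subdividing $uz,z'w$ and contracting $zz'$.

In both cases, the tight nodes $u,w$ force a common value $\varepsilon'$ on the edges $uw$, and $1-\varepsilon'$ on the joining edges. The cycle of each bead is a tight set, so it sends $2\varepsilon'$ to $o$. Since $o$ is tight, $\varepsilon'=1/m$.

\smallskip\noindent\emph{The graph $L_{3m+2}$.} Take triangles $z_iw_iy_i$ for $1\leqslant i\leqslant m$, with $w_iy_i$ and $z_iy_i$ subdivided. Add adjacent nodes $s=y_0=z_0$ and $t=z_{m+1}=w_{m+1}$, and the edges $y_{i-1}z_i$, $z_{i-1}w_i$ for $1\leqslant i\leqslant m+1$. This is a minor of $L_{3m+2}$, using three of the $p_j$--$q_j$ paths for each triangle and one for each of $s,t$. With $\varepsilon_i:=2^{i-1-m}$, put
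$$
x(y_{i-1}z_i)=x(z_iw_i)=\varepsilon_i,\qquad x(z_{i-1}w_i)=1-\varepsilon_i,
$$
and give weight $1$ to all other edges. Each triangle is tight. By (a) and (b), feasibility reduces to a cycle of unit weights and to graphs on four nodes, where it is immediate.

The sets formed by $s$ and the first $i-1$ triangles are tight. So $x'(y_{i-1}z_i)=\varepsilon_i'$ and $x'(z_{i-1}w_i)=1-\varepsilon'_i$ for some $\varepsilon_i'$, with $\varepsilon'_{m+1}=1$. The tight nodes $w_i$ and $z_i$ give $\varepsilon'_{i+1}=2\varepsilon'_i$. Hence $\varepsilon'_1=2^{-m}$.

\smallskip\noindent\emph{The graph $F_{m+1}$.} Pass to $m$ beads, with joints $u_0,\dots,u_m$, plus the edge $u_mo$. With $\varepsilon_i:=2^{1-i}$, put $x(z_io)=\varepsilon_i$, $x(z_iu_i)=1-\varepsilon_i$ and $x(u_mo)=\varepsilon_m$. Give weight $1$ to all other edges. This is feasible by (a) and (d), applied to the graphs $K_4(\varepsilon_i)$ with $(v,t,v',t')=(u_{i-1},o,u_i,z_i)$.

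Let $W_i$ consist of $u_i$ and all later nodes other than $o$, and put $T_i:=x'(\delta(W_i:o))$. The sets $W_i$ and the nodes $s_i,y_i,z_i$ are tight. This gives $T_0=2$ and $T_i=x'(z_io)=T_{i-1}-T_i$. Hence $x'(u_mo)=2^{1-m}$.

\smallskip
Each family increases under the minor relation, and a coordinate $1/q$ gives $k^*\geqslant2q$. For $n\geqslant6$, this yields $k^*\geqslant n-3$ in all six cases.
\end{proof}

\section{Subdivisions}\label{sec:subdiv}

\begin{proof}[Proof of Theorem~\ref{thm:subdiv}]
If $H$ is a minor of $G$, then every subdivision of $H$ is a minor of a subdivision of $G$. The graphs $L_n$ and $F_n$ are subdivisions of $L^-_n$ and $F^-_n$. So, for necessity, it remains to treat $X_n$. We recall the example of~\cite{CFP}.

Put $\varepsilon_1:=1$ and $\varepsilon_{i+1}:=(1-\varepsilon_i)/2$. Form the $2$-sum of the graphs $K_4(\varepsilon_i)$ on $(v_{i-1},t_{i-1},v_i,t_i)$ for $1\leqslant i\leqslant m$. Delete the edge $v_0t_0$, which has weight $0$, and subdivide the edges $v_{i-1}v_i$ and $v_{i-1}t_i$. The result is a feasibly weighted minor of a subdivision of $X_{m+1}$.

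The nodes $t_i$ and the subdivision nodes are tight. So is the set formed by $v_i$ and all nodes beyond $\{v_i,t_i\}$, for $i\geqslant1$. These equations force the weights $\varepsilon_i$, and $\varepsilon_m$ has denominator $2^{m-2}$ for $m\geqslant2$.

For sufficiency, let $G$ be a subdivision of a graph with none of the four minors of index $n$. In each family, between the members of index $n$ and $n+2$ there is a minor of minimum degree at least $3$. Hence $G$ has none of the four minors of index $n+2$. It follows that $G$ has none of the six minors of index $n+2$. By Theorem~\ref{thm:main}, it suffices to bound $d(G)$.

Consider a path of a Tutte tree with many $3$-connected graphs. Each inner graph on the path has two virtual edges that belong to the path. We can \emph{collapse} such a graph by taking a minor that consists of these two edges in parallel. If the graph is $3$-connected, it also has a $K_4$ minor using both edges, since any two edges of a $3$-connected graph lie in a common $K_4$ minor~\cite{Seymour}. So $G$ has a long sequence of copies of $K_4$, joined by $2$-sums, as a minor.

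If the two virtual edges are disjoint in many copies, collapsing the other copies gives $X_{n+2}$. Otherwise they share a node in many copies. Two disjoint paths run through all the separating pairs, and the shared node lies on the same path in at least half of these copies. Collapsing all other copies gives $F^-_{n+2}$. Both outcomes are excluded, so $d(G)$ is bounded in terms of $n$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

The hypothesis on the depth cannot be dropped from Corollary~\ref{cor:main}. Subdivisions of $X_m$ have unbounded $k^*$. All their $3$-connected components are copies of $K_4$, attached to their neighbors along disjoint edges. This excludes $F_6$, whose copies of $K_4$ are attached along adjacent edges. It also excludes the other five families, which have larger $3$-connected minors.

Thus a list of unavoidable minors for $k^*$ that is valid for all graphs needs at least one more family. We have not determined the complete list. By Theorem~\ref{thm:main}, every missing family has unbounded depth. By Theorem~\ref{thm:subdiv} and its proof, it contains arbitrarily large graphs $F^-_n$ or $X_n$ as minors.

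Our function $M$ comes from repeated use of Ramsey's theorem, and we have not tried to estimate it. In particular, our results do not give the exact forbidden minors for $k^*\leqslant k$ for any fixed $k\geqslant4$.

\end{document}
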